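# Integrability of the Vector Ito System: the Painlevé Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that the vector Ito system, with any number of components and any coupling constants, has the Painlevé property itself: its actual solutions have only poles on non-characteristic curves. Every solution given near a non-characteristic curve continues meromorphically to the whole product domain determined by the characteristics through that curve. The system also has a zero-curvature representation with an essential parameter and passes the Painlevé test on all branches, as Karasu, Karasu and Sakovich conjectured. The leading coefficients of its branches are given by the generalized pentagonal numbers.

KEYWORDS: integrable systems, Painlevé analysis, meromorphic continuation

&nbsp;

Karasu (Kalkanli), Karasu and Sakovich [1] proposed a vector generalization of the Ito system [2], namely

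$$
\begin{aligned}
u_t&=v_x,\\
v_t&=-2v_{xxx}-6(uv)_x+\Big(\sum_{i,j}k_{ij}q_iq_j+\sum_i l_iq_i\Big)_x,\\
q_{i,t}&=q_{i,xxx}+3uq_{i,x},\qquad i=1,\dots,m,
\end{aligned}\tag{1}
$$

with constant $k_{ij}=k_{ji}$ and $l_i$. For $m=2$ it contains the two systems of Tam, Hu and Wang [3]. In ref. [1], the Painlevé test [4] was carried out for $m=2$, partly by computer. It was conjectured there that, for every $m$, the system (1) passes the test and has a parametric zero-curvature representation.

The test deals with formal series only. The Painlevé property, as formulated by Ward [5], concerns actual solutions: one that is holomorphic off a non-characteristic hypersurface must be meromorphic. For soliton equations of parabolic type, Domrin [6] proved that local holomorphic solutions continue meromorphically to all $x$, and Shumkin [7] extended this to matrix equations. That statement is false for the system (1). Indeed, $u=f(x)$, $v=q_i=0$ is a solution for any $f$, so arbitrary singularities occur on the characteristics $x=\mathrm{const}$.

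In this Letter, we prove both the conjecture and the Painlevé property. The following statements hold for all $m$, $k_{ij}$ and $l_i$.

**(A)** *The system (1) has a zero-curvature representation whose parameter cannot be removed by gauge transformations.*

**(B)** *Let $\Omega'\subset\Omega$ and $\Delta'\subset\Delta$ be nonempty plane domains. Every solution meromorphic on the cross $(\Omega\times\Delta')\cup(\Omega'\times\Delta)$ continues meromorphically to $\Omega\times\Delta$. If $\xi$ is univalent in a bounded simply connected domain $\Delta$, then every solution holomorphic near the curve $x=\xi(t)$, $t\in\Delta$, continues meromorphically to $\xi(\Delta)\times\Delta$. In particular, the system (1) has the Painlevé property.*

**(C)** *Every formal solution in complex powers and logarithms of $\phi=x-\xi(t)$, $\xi'\ne0$, is a Laurent series, and all its resonances are integers. A singular one has $u=u_0\phi^{-2}+\cdots$ with*

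$$u_0=-\tfrac13(n+1)(n+2),\qquad n=1,2,4,5,7,8,\dots\quad(3\nmid n).$$

*If $\det(k_{ij})\neq0$, exactly the first $m+1$ of these values occur.*

The main new results are (B) and (C). The linear problem in (A) is of the expected BKP type. It combines the known sixth-order Lax operator of the Ito equation (see ref. [8]) with a nonlocal term of the kind used in constrained BKP hierarchies [9]. A relation to the two-component BKP hierarchy was already found in ref. [3], and a Lax pair for a vector Ito equation appears in ref. [10]. From Domrin we take the idea of treating divergent Gevrey series by Fredholm theory. Here the factorization is carried out in $t$, with $x$ as a parameter.

Let us first eliminate the constants. The polynomial in (1) is $\frac32$ times a sum of squares of affine functions of $q_1,\dots,q_m$. Appending the pairs $q_j,\ \mathrm{i}q_j$ to these functions does not change that sum. All the functions satisfy the same linear equation as $q_i$. Collecting them into a vector $q\in\mathbb C^N$, we get

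$$
u_t=v_x,\qquad v_t=-2v_{xxx}-6(uv)_x+3\,q\cdot q_x,\qquad q_t=q_{xxx}+3uq_x,\tag{2}
$$

where the dot is the standard bilinear product. Thus (1) is the restriction of (2) to an affine subspace, and it suffices to study (2). If $\det(k_{ij})\ne0$, completing the squares turns (1) into (2) with $N=m$.

Consider the following linear equations for a scalar $\psi$ and a vector $\omega\in\mathbb C^N$:

$$
\begin{aligned}
\psi_t&=\psi_{xxx}+3u\psi_x, & \psi_{tt}&=\lambda\psi-2v\psi_{xx}+2v_x\psi_x-q\cdot\omega,\\
\omega_x&=q\psi_x, & \omega_t&=q\psi_t-q_x\psi_{xx}+q_{xx}\psi_x .
\end{aligned}\tag{3}
$$

Put $s=2v_{xx}+6uv-q\cdot q$, so that the second equation of (2) reads $s_x=q\cdot q_x-v_t$. For the column $Y=(\psi,\psi_x,\psi_{xx},\psi_t,\psi_{xt},\psi_{xxt},\omega)$, with entries labelled $0,\dots,5,\omega$, we obtain $Y_x=UY$ and $Y_t=VY$, where

$$
U=\begin{pmatrix}
0&1&0&0&0&0&0\\
0&0&1&0&0&0&0\\
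0&-3u&0&1&0&0&0\\
0&0&0&0&1&0&0\\
0&0&0&0&0&1&0\\
\lambda&-v_x&-2v&0&-3u&0&-q^T\\
0&q&0&0&0&0&0
\end{pmatrix},
$$

$$
V=\begin{pmatrix}
0&0&0&1&0&0&0\\
0&0&0&0&1&0&0\\
0&0&0&0&0&1&0\\
\lambda&2v_x&-2v&0&0&0&-q^T\\
0&\lambda+s&0&-2v&0&0&-q_x^T\\
0&s_x-q\cdot q_x&\lambda+s&-2v_x&-2v&0&-q_{xx}^T\\
0&q_{xx}&-q_x&q&0&0&0
\end{pmatrix}.\tag{4}
$$

Rows 4 and 5 of $V$ come from differentiating its row 3 in $x$, and row 5 of $U$ comes from differentiating its row 2 in $t$. Hence $Y_{xt}=Y_{tx}$ holds in rows $0,\dots,4$. In row $\omega$, the difference of the two sides is $(q_t-q_{xxx}-3uq_x)\psi_x$. In row 5, both sides are equal, by (2), to

$$
(\lambda+6uv-q\cdot q)\psi_t-2v\psi_{xxt}-4v_x\psi_{xt}+(q\cdot q_x-2v_t)\psi_{xx}-(3u\lambda+3us+v_{xt}+q\cdot q_{xx})\psi_x-q_{xxx}\cdot\omega .
$$

Therefore (2) implies

$$U_t-V_x+[U,V]=0.\tag{5}$$

Conversely, (5) determines $u_t,v_t,q_t$, because $u,v,q$ are entries of $U$ up to constant factors.

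Give the entries of $Y$ the weights $w_j=j$ for $j\le5$ and $w_\omega=3$. For the matrix units $e_{ij}$, set $\deg(\lambda^ke_{ij})=6k+w_j-w_i$. Let $\Lambda=e_{01}+\dots+e_{45}+\lambda e_{50}$ and $E=\Lambda^3$, so that $E^3=\lambda E$. Then

$$
U=\Lambda-3u(e_{21}+e_{54})+(\text{degrees}\le-2),\qquad V=E+V_3+\dots+V_7,\qquad \deg V_j=3-j.
$$

The matrix $V_3$ has only the two blocks $-q^T$ and $q$, at the places $(3,\omega)$ and $(\omega,3)$, and $\operatorname{tr}(\Lambda V_4)=-6v$.

Under gauge transformations, the characteristic matrix $C=\partial U/\partial u=-3(e_{21}+e_{54})$ and its derivatives by $\nabla=D_x-[U,\,\cdot\,]$ are merely conjugated [11]. So $\operatorname{tr}(C\,\nabla^8C)$ is gauge invariant. Its degree is at most 6, and its part containing $\lambda$ is

$$
\operatorname{tr}\big(C\,(\operatorname{ad}\Lambda)^8C\big)=18\Big[-\tbinom81+\tbinom84-\tbinom87\Big]\lambda=972\lambda .
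$$

The parameter is therefore essential, and (A) is proved.

Let us turn to (B). We need a formal series $R=\sum_{n\ge0}R_n$, with $R_0=E$ and $\deg R_n=3-n$, such that

$$R_t=[V,R],\qquad R^3=\lambda R.\tag{6}$$

Since $\operatorname{ad}E$ is semisimple, one can solve $VM-M_t=M(E+H)$ degree by degree, with $M-1$ of negative degree and $[E,H]=0$. Then $R=MEM^{-1}$ satisfies (6). In components, (6) reads

$$
\begin{aligned}
[E,R_n]&=\partial_tR_{n-3}-\sum_{j=3}^7[V_j,R_{n-j}],\\
E^2R_n+ER_nE+R_nE^2-\lambda R_n&=-\sum_{\substack{i+j+k=n\\ i,j,k<n}}R_iR_jR_k .
\end{aligned}\tag{7}
$$

A homogeneous matrix is determined by its value at $\lambda=1$, where $E$ has the eigenvalues $0,\pm1$. On the block belonging to the eigenvalues $(a,b)$, the left-hand sides of (7) multiply $R_n$ by $a-b$ and by $a^2+ab+b^2-1$. These two numbers never vanish together. Hence $R_n$ is a fixed linear function of the right-hand sides. It follows that $R$ is unique and that its coefficients are polynomials in $u,v,q$ and their $x$-derivatives.

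The first steps of (7) give $R_1=R_2=0$ and $R_3=V_3$, so $V-R$ has negative degree. For $n=4$, multiplying the second equation by $\Lambda$ and taking the trace gives $\operatorname{tr}(\Lambda R_4)=0$.

By (5), the series $S=R_x-[U,R]$ satisfies $S_t=[V,S]$ and $R^2S+RSR+SR^2=\lambda S$. Its component of highest degree would be annihilated by both left-hand sides of (7). Thus $S=0$, that is,

$$R_x=[U,R].\tag{8}$$

Put $\lambda=\mu^2$ and $G_\rho=\sum_{k\ge0}k!\,(\rho\mu)^{-k}$. For two-sided series in $\mu$, we write $a\ll b$ if $|a_k|\le \mathrm{const}\cdot b_k$ for all $k$, with the constant locally uniform in any parameters. For $0<r<\rho$,

$$G_\rho^2\ll G_\rho,\qquad e^{r\mu}G_\rho\ll e^{r\mu}+G_{\rho-r}.\tag{9}$$

The first relation follows from $\sum_j j!\,(k-j)!\le3\,k!$. In the second, the coefficient of $\mu^{-k}$ on the left equals $k!\,\rho\,(\rho-r)^{-k-1}$, and that of $\mu^k$ is at most $(r^k/k!)\,\rho/(\rho-r)$. We say that $R$ *has radius* $\rho$ at a point if $R\ll\mu^2G_\rho$ there.

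*If a solution is holomorphic near $(x_0,t_0)$, then, for some $\rho>0$, the series $R$ has radius $\rho$ at all points $(x_0,t)$ with $t$ close to $t_0$.*

To see this, let $V(x_0,t)$ be holomorphic for $|t-t_0|\le\delta\le1$. Use the Nagumo norms $\|f\|_a=\sup|f(t)|\,(\delta-|t-t_0|)^a$, for which Cauchy's inequality gives $\|f_t\|_{a+1}\le e(a+1)\|f\|_a$. At $\lambda=1$, put $r_n=\|R_n\|_{n/3}/\Gamma(1+n/3)$. Since $\Gamma(1+a)\Gamma(1+b)\le\Gamma(1+a+b)$, the recursion (7) yields

$$
r_n\le C_1\Big(\sum_{j=3}^7r_{n-j}+\sum_{\substack{i+j+k=n\\ i,j,k<n}}r_ir_jr_k\Big).
$$

Thus $\sum_{n\ge1}r_ny^n$ is majorized by the solution of

$$f=C_1\big[(y^3+\dots+y^7)(r_0+f)+3r_0f^2+f^3\big],\qquad f(0)=0,$$

which is holomorphic by the implicit function theorem. Hence $|R_n|\le C_2^{\,n+1}\Gamma(1+n/3)$ for $|t-t_0|\le\delta/2$. The coefficient of $\lambda^{-k}$ in $R$ involves only $n\le6k+8$, which proves the assertion.

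The central step is the following converse, in which the size of the time disc does not depend on $x$.

*Let initial values $u_*,v_*,q_*$ at $t=t_1$ be holomorphic in a domain $\Omega$, and let the corresponding series $R_*(x)$ have radius $\rho$ at one point $x_0\in\Omega$. Then the formal solution of (2) in powers of $t-t_1$ converges near $\Omega\times\{t_1\}$ and continues meromorphically to $\Omega\times\{|t-t_1|<\rho/4\}$.*

We take $t_1=0$ and mark values at $t=0$ by an asterisk. On any simply connected subdomain of $\Omega$ containing $x_0$, solve $X_x=U_*X$ with $X(x_0)=1$. For $\lambda=z^6$, conjugation by $\operatorname{diag}(z^{w_j})$ turns $U_*$ into a matrix of size $O(|z|)$. So $X^{\pm1}$ are entire of order at most $1/3$ in $\mu$, and $X^{\pm1}\ll e^{\varepsilon\mu}$ for every $\varepsilon>0$.

By (9), every coefficient of $XR_*(x_0)X^{-1}$ converges to a holomorphic function of $x$, and

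$$XR_*(x_0)X^{-1}\ll e^{3\varepsilon\mu}+G_{\rho-3\varepsilon}.$$

The Taylor coefficients of $X^{\pm1}$ at $x_0$ are polynomials in $\lambda$. By (8), this product and $R_*(x)$ therefore have the same Taylor expansion at $x_0$, so they coincide. In particular, $R_*\ll\mu^2G_{0.9\rho}$ locally uniformly in $\Omega$.

Since $R_*^3=\lambda R_*$, for $|t|<\rho/4$ we have

$$
e^{\pm tR_*}=1\pm R_*\frac{\sinh t\mu}{\mu}+R_*^2\,\frac{\cosh t\mu-1}{\mu^2}\ \ll\ e^{\rho\mu/4}\,G_{0.9\rho}.\tag{10}
$$

Let $\mathcal H_a$ be the Banach space of row vectors $p=\sum_{k\ge0}p_k\lambda^k$ with the norm $\sup_k|p_k|\,(2k)!\,a^{-2k}$. Denote by the subscripts $+$ and $-$ the parts of a series with non-negative and negative powers of $\lambda$, and define

$$K(x,t)\,p=\big((p\,e^{-tR_*})_-\,e^{tR_*}\big)_+ .$$

For $p\in\mathcal H_{0.3\rho}$, the relations (9) and (10) give first $(p\,e^{-tR_*})_-\ll G_{0.35\rho}$, and then $Kp\ll e^{\rho\mu/4}$. So $K$ maps $\mathcal H_{0.3\rho}$ boundedly into $\mathcal H_{0.25\rho}$, and it is compact as an operator in $\mathcal H_{0.3\rho}$. It depends holomorphically on $(x,t)$, being locally bounded and holomorphic coefficient by coefficient. Moreover, $K(x,0)=0$.

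By the analytic Fredholm theorem, $(1-K)^{-1}$ is meromorphic in $\Omega\times\{|t|<\rho/4\}$ and holomorphic near $t=0$. (Locally, split $K$ into a small operator and one of finite rank, and use Cramer's rule.) With $\mathbf e=(1,0,\dots,0)$, the same is then true of the solution $p$ of

$$p=(\mathbf e\,e^{tR_*})_++Kp,\tag{11}$$

and of the coefficient $\beta=(\beta_0,\dots,\beta_5,\beta_\omega)$ of $\lambda^{-1}$ in $p\,e^{-tR_*}$.

It remains to express $u,v,q$ through $\beta$. We work with formal power series in $t$ whose coefficients are Laurent series in $\lambda^{-1}$. Let $\Psi_t=V\Psi$, $\Psi_*=1$, and put $g=\Psi e^{-tR_*}$. The equations (5) and (6) give $\Psi_x=U\Psi-\Psi U_*$ and $R\Psi=\Psi R_*$. Together with (8), this yields

$$g_t=Vg-gR_*=(V-R)\,g,\qquad g_x=Ug-gU_*,\qquad g_*=1.\tag{12}$$

Since $V-R$ has negative degree, $g=1+g_1+g_2+\cdots$ with $\deg g_j=-j$. All entries of negative degree in row 0 contain negative powers of $\lambda$, so $(\mathbf e g)_+=\mathbf e$. The Taylor coefficients of $\mathbf e\Psi$ are polynomials in $\lambda$, and $\mathbf e\Psi=\mathbf e g\,e^{tR_*}$. Hence $\mathbf e\Psi$ satisfies (11) formally. As $K(x,0)=0$, that equation determines the Taylor coefficients recursively. So $\mathbf e\Psi$ is the Taylor series of $p$, and the coefficient of $\lambda^{-1}$ in $\mathbf eg$ is the Taylor series of $\beta$.

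In degree 0, the $x$-equation of (12) gives $[\Lambda,g_1]=0$, whence $g_1=\beta_5\lambda^{-1}\Lambda^5$. Three further components of (12) are

$$
g_{1,x}=[\Lambda,g_2]-3(u-u_*)(e_{21}+e_{54}),\qquad g_{1,t}=V_4-R_4,\qquad 0=[E,g_3]+V_3-V_{3*}.
$$

Multiply the first two by $\Lambda$ and take traces, and take the block $(3,\omega)$ of the third. The result is

$$u=u_*-\beta_{5,x},\qquad v=-\beta_{5,t},\qquad q=q_*+\beta_\omega^T .\tag{13}$$

This completes the central step.

Now let a solution be meromorphic on the cross of (B). We use Levi's theorem [12]: if $D$ is a disc, a function meromorphic near $(\partial D\times\Delta)\cup(\overline D\times\Delta')$ continues meromorphically to $D\times\Delta$.

Choose $x_0\in\Omega'$ so that $\{x_0\}\times\Delta$ meets the polar set only at a discrete set $T$ of values of $t$. Let $\mathcal D$ be the set of points of $\Delta$ having a disc neighborhood $B$ such that the solution continues from $\Omega'\times B$ to $\Omega\times B$. This set is open and contains $\Delta'$. The continuations agree on overlaps, because they agree over $\Omega'$.

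Let $t_0\in\Delta\setminus T$ lie in the closure of $\mathcal D$. Take $\rho$ such that $R$ has radius $\rho$ at $(x_0,t)$ for all $t$ near $t_0$. Choose such a point $t_1\in\mathcal D\setminus T$ with $|t_1-t_0|<\rho/4$. The line $t=t_1$ meets the polar set in a discrete set $\Sigma\subset\Omega$, and $x_0\notin\Sigma$. The central step continues the solution to $(\Omega\setminus\Sigma)\times\{|t-t_1|<\rho/4\}$, and Levi's theorem removes $\Sigma$. Thus $t_0\in\mathcal D$. Since $\Delta\setminus T$ is connected, it lies in $\mathcal D$. Levi's theorem, with $x$ and $t$ interchanged, then removes $T$. The first part of (B) is proved.

For the second part, call a domain $B\subset\Delta$ *good* if the solution continues from its piece of the curve to $\xi(B)\times B$. Small domains are good. Let $B_1$ and $B_2$ be good, with a connected nonempty intersection. The first part gives continuations to $\xi(B_1)\times B_2$ and $\xi(B_2)\times B_1$. All four continuations agree, because their pairwise overlaps are connected and contain $\xi(B_1\cap B_2)\times(B_1\cap B_2)$. So $B_1\cup B_2$ is good. Identify $\Delta$ conformally with a square. Any smaller concentric square can be assembled from small overlapping squares, first into rows and then row by row. Hence $\Delta$ is good.

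A non-characteristic curve has locally the form $\phi=x-\xi(t)=0$ with $\xi'\ne0$ [1]. Suppose that a solution is holomorphic merely for $t\in\Delta$ and $\phi$ in some sector with vertex at $0$. Apply the result just proved to the curve $x=\xi(t)+\eta$, with a small $\eta$ in the sector. The domain $(\xi(\Delta)+\eta)\times\Delta$ contains any prescribed point of $\phi=0$ once $\eta$ is small enough. The solution is therefore meromorphic there, with no branching and no essential singularity. This proves (B).

Let us proceed to the Painlevé test. Consider formal solutions made of terms $f(t)\,\phi^\alpha\ln^j\phi$. The exponents are complex constants, the coefficients are holomorphic in a common disc, and only finitely many terms have $\operatorname{Re}\alpha$ below any given bound. We call $\operatorname{Re}\alpha$ the *order* of a term, and we pass to a smaller disc whenever convenient. With $c=\xi'(t)$, and with a prime and a dot for derivatives in the coordinates $\phi$ and $t$, the system (2) becomes

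$$
(cu+v)'=\dot u,\qquad 2v'''+6(uv)'-cv'+\dot v=3\,q\cdot q',\qquad q'''+(3u+c)q'=\dot q.\tag{14}
$$

Arrange the terms by increasing $\operatorname{Re}\alpha$, then by $\operatorname{Im}\alpha$, then by decreasing $j$. Suppose that the first term of $u$ precedes $\phi^{-2}$. In any component of the third equation with $q'\neq0$, the first term of $uq'$ can be balanced only by the $\phi^0$ term of $\dot q$. Hence $q'$ has order at least 2. By the first equation, $v$ begins like $-cu$. The first term of $(uv)'$ in the second equation is then unbalanced, a contradiction. This argument works for both directions of ordering $\operatorname{Im}\alpha$. Therefore, up to terms of higher order,

$$u=u_0\phi^{-2}+\cdots,\qquad v=-cu_0\phi^{-2}+\cdots,\qquad q\cdot q=-4cu_0(u_0+2)\phi^{-4}+\cdots.\tag{15}$$

Write $u_0=-\frac13(n+1)(n+2)$ with $\operatorname{Re}n\ge-\frac32$. The operator $L=\partial_\phi^3+3u_0\phi^{-2}\partial_\phi$ acts by

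$$L\phi^\alpha=I(\alpha)\phi^{\alpha-3},\qquad I(\alpha)=\alpha(\alpha+n)(\alpha-n-3).$$

The difficulty for large $m$ is that $q$ can be far more singular than $q\cdot q$. It is resolved by the following observation, in which $\tilde L$ is $L$ in the variable $\tilde\phi$.

*Let $F(\phi,\tilde\phi)\ne0$ be a symmetric finite sum of products of powers and logarithms, all of the same total order $\sigma<0$. If $(L+\tilde L)F=0$, then $F(\phi,\phi)\ne0$.*

Indeed, put $y=(\phi+\tilde\phi)/2$ and $z=\phi-\tilde\phi$, and write $F=h(y)z^k+O(z^{k+1})$ with $h\neq0$. By symmetry, $k$ is even. We have $\partial_\phi^3+\partial_{\tilde\phi}^3=\frac14\partial_y^3+3\partial_y\partial_z^2$, while the other terms of $(L+\tilde L)F$ are $O(z^k)$. If $k\ge2$, the coefficient of $z^{k-2}$ shows that $h$ is constant. This is impossible, since all terms of $h$ have the order $\sigma-k<0$.

By the third equation of (14), the lowest-order part $F$ of $q(\phi,t)\cdot q(\tilde\phi,t)$ satisfies $(L+\tilde L)F=0$. In view of (15), its order is at least $-4$. So any coefficient vectors $q_\alpha$, $q_{\tilde\alpha}$ of $q$, at the exponents $\alpha$, $\tilde\alpha$, satisfy

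$$q_\alpha\cdot q_{\tilde\alpha}=0\qquad\text{if}\quad\operatorname{Re}(\alpha+\tilde\alpha)<-4.\tag{16}$$

If $u_0\ne0,-2$, then $F$ contains terms with $\alpha+\tilde\alpha=-4$. Take those with $\alpha$ in one class modulo 3. The equation for $F$ shows that the least $\alpha$ and the least $\tilde\alpha$ among them are roots of $I$. Their sum is $-4-3d$ with an integer $d\ge0$. The two roots must then be $-n$ and $0$, or $-n$ twice, so that

$$n=4+3d\qquad\text{or}\qquad 2n=4+3d.\tag{17}$$

For $u_0=0$ and $u_0=-2$, we have $n=-1$ and $n=1$. In all cases, the three roots of $I$ lie in $\frac12\mathbb Z$ and are pairwise incongruent modulo 3.

Let $\mathcal B_a$ and $\mathcal B_{<a}$ be the spans, over meromorphic functions of $t$, of the coefficient vectors of $q$ of order $\le a$ and $<a$. By (14), differentiation in $t$ maps $\mathcal B_a$ into $\mathcal B_{a+3}$. Write $q=\sum\phi^\alpha Q_\alpha(\ell)$ with $\ell=\ln\phi$. Then

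$$I(\alpha+\partial_\ell)\,Q_\alpha\equiv\dot Q_{\alpha-3}\pmod{\mathcal B_{<\operatorname{Re}\alpha}}.$$

Since the roots are incongruent, induction on $\operatorname{Re}\alpha$ shows that, modulo $\mathcal B_{<\operatorname{Re}\alpha}$, the vector $Q_\alpha$ does not depend on $\ell$. It also shows that $Q_\alpha\equiv0$ unless $\alpha$ is a root of $I$ plus a non-negative multiple of 3.

Choose independent coefficient vectors $b_i(t)$, of orders $a_i\in\frac12\mathbb Z$, so that those with $a_i\le a$ span $\mathcal B_a$. Complete them to a basis of $\mathbb C^N$ by constant vectors, to which we assign large integers $a_i$. Then

$$q=\sum_i\phi^{a_i}Z_ib_i,\qquad \dot b_j=\sum_i\gamma_{ij}b_i,$$

where each $Z_i$ is a function of $t$ plus terms of positive order. Here $\gamma_{ij}=0$ if $a_i>a_j+3$, and, by (16), $b_i\cdot b_j=0$ if $a_i+a_j<-4$.

Put $\theta=\phi\,\partial_\phi$, $W_1=\phi^2u$, $W_2=\phi^2v$, $W_3=\phi^3v'$ and $W_4=\phi^4(v''+3uv)$. The system (14) is equivalent to

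$$
\begin{aligned}
&\theta W_1=2W_1-c^{-1}W_3+c^{-1}\phi\dot W_1,\qquad \theta W_2=2W_2+W_3,\qquad \theta W_3=3W_3+W_4-3W_1W_2,\\
&\theta W_4=4W_4+\tfrac12c\phi^2W_3-\tfrac12\phi^3\dot W_2+\tfrac32\sum_{i,j}\phi^{a_i+a_j+4}(b_i\cdot b_j)\,Z_i(\theta+a_j)Z_j,\\
&(\theta+a_i)(\theta+a_i-1)(\theta+a_i-2)Z_i+(3W_1+c\phi^2)(\theta+a_i)Z_i=\phi^3\dot Z_i+\sum_j\phi^{a_j+3-a_i}\gamma_{ij}Z_j .
\end{aligned}
$$

No negative powers of $\phi$ occur. For the vector $W=(W_1,\dots,W_4,Z_i,\theta Z_i,\theta^2Z_i)$, this is a system of the form

$$\theta W=f(t,W)+\phi^{1/2}h(\phi^{1/2},t,W)+\phi\,H(\phi,t)\,\dot W,\tag{18}$$

with $f$ and $h$ of degree at most two in $W$. The formal solution is $W^0(t)$ plus terms of positive order, and $f(t,W^0)=0$. Its resonances are the eigenvalues of $J(t)=\partial f/\partial W$ at $W^0$.

We now deduce the test from (B) by a variant of Painlevé's small-parameter method. Put $\phi=\eta e^{\mathrm i\vartheta}$, with $\eta\to+0$. Let $\widehat W$ be holomorphic and uniformly bounded for $|\vartheta|\le8$, $|t-t_1|\le\delta$, and let it satisfy (18) with an error $O(\kappa)$, where $\kappa\to0$ as $\eta\to0$. Let $W$ be the exact Cauchy–Kovalevskaya solution with the same data at $\vartheta=0$. With $\tau=(t-t_1)/\delta$, the difference $W-\widehat W$ is majorized by the solution of

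$$
\zeta_\vartheta=\frac{C_3\,(\zeta+\zeta^2+\eta\,\zeta_\tau+\kappa)}{(1-\vartheta/8)(1-\tau)},\qquad \zeta|_{\vartheta=0}=0 .
$$

For $|\vartheta|\le7$, the characteristics of this scalar equation move by $O(\eta)$ in $\tau$, and $\zeta=O(\kappa)$ along them. So $W$ is holomorphic for $|\vartheta|\le7$, $|t-t_1|\le\delta/2$, and $W-\widehat W=O(\kappa)$ there.

This $W$ gives a solution of (2) near the curve $x=\xi(t)+\eta$. By (B), that solution is meromorphic in a product domain which, for small $\eta$ and $|t-t_1|\le\delta/4$, contains the whole circle $|\phi|=\eta$. Therefore $u,v,q$ and their derivatives take the same values at $\vartheta=0$ and $\vartheta=2\pi$.

First take for $\widehat W$ a long truncation of the formal solution, so that $\kappa$ is an arbitrarily high power of $\eta$. A finite sum of terms $\phi^\alpha\ln^j\phi$ that is $O(\phi^\nu)$ as $\phi\to+0$ has no terms of order below $\nu$. Hence the formal series for $u,v,q$ are invariant under $\phi^\alpha\to e^{2\pi\mathrm i\alpha}\phi^\alpha$, $\ln\phi\to\ln\phi+2\pi\mathrm i$. They are thus Laurent series. In particular, no compatibility condition can fail, and the $a_i$ are integers.

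Next take $\widehat W=W^0+\eta^{1/4}e^{\mathrm i\vartheta J}w$ with an arbitrary constant vector $w$, so that $\kappa=\eta^{1/2}$. We get $\eta^{1/4}(e^{2\pi\mathrm iJ}-1)w=O(\eta^{1/2})$, whence $e^{2\pi\mathrm iJ}=1$. So all resonances, including the negative ones, are integers. This argument uses only (B) and the form (18). It applies equally to the system (1), with any integer dominant exponents that bring it to such a form.

It remains to list the branches. If $u_0=0$, then $q$ has no pole, because its lowest exponent is a root of $I$. A simple pole of $u$ would leave $v'''$ unbalanced in (14), so the solution is regular. If $u_0\ne0,-2$, then $-n$ is an exponent of $q$ and hence an integer. By (17), $n=4+3j$ or $n=2+3j$ with $j\ge0$. Together with $n=1$, this is the list in (C).

The branch $n$ occurs in (2) if and only if $N\ge\lfloor2n/3\rfloor$. To prove necessity, let $n>1$ and consider the vectors $q_\alpha$ with

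$$
\alpha=-n,-n+3,\dots,n-4\quad(n=2+3j),\qquad\qquad \alpha=-n,-n+3,\dots,-4,\ 0,3,\dots,3j\quad(n=4+3j).
$$

There are $\lfloor2n/3\rfloor$ of them. For $F_\alpha=q_\alpha\cdot q_{-4-\alpha}$, the equation for $F$ reads $I(\alpha+3)F_{\alpha+3}+I(-4-\alpha)F_\alpha=0$. Since $F_{-n}\ne0$ and $F$ is symmetric, all the listed $F_\alpha$ are nonzero. By (16), the Gram matrix of these vectors is then anti-triangular and nonsingular, so they are independent.

To prove sufficiency, take $\xi=t$.

- For $n=2+3j$, choose a polynomial curve $b(t)$ of degree $2j$ in $\mathbb C^{2j+1}$ with $b(t)\cdot b(\tilde t)=(t-\tilde t)^{2j}$, and put $\hat b=0$.
- For $n=4+3j$, choose polynomial curves $b,\hat b$ of degree $j$ in complementary isotropic subspaces of $\mathbb C^{2j+2}$, with $b(t)\cdot\hat b(\tilde t)=(t-\tilde t)^j$.

Use the nonzero derivatives $b^{(k)}$ and $\hat b^{(k)}$ as the basis, with the exponents $-n+3k$ and $3k$. Then all coefficients of (18) are independent of $t$. The finite sum

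$$
q^0=\sum_{k\ge0}\frac{\phi^{-n+3k}\,b^{(k)}}{\prod_{i=1}^kI(-n+3i)}+\sum_{k\ge0}\frac{\phi^{3k}\,\hat b^{(k)}}{\prod_{i=1}^kI(3i)},
$$

taken over the nonzero derivatives, satisfies $Lq^0=\dot q^0$. The function $q^0(\phi)\cdot q^0(\tilde\phi)$ is nonzero, independent of $t$, and homogeneous of degree $-4$. By the observation above, it does not vanish on the diagonal. A constant multiple of $q^0$ therefore satisfies (15) and gives a constant solution of $f(W^0)=0$. For $n=1$, take $q=0$ instead.

With $W$ independent of $t$, the system (18) is solved recursively from equations $(k+\partial_\ell-J)W^{(k)}=\text{a known polynomial in }\ell$, $k=1,2,\dots$, and these are always solvable. The resulting formal solution is a Laurent series by what was shown above. Finally, $\lfloor2n/3\rfloor$ runs through $0,1,2,\dots$ as $n$ runs through $1,2,4,5,\dots$, and (C) is proved.

We conclude that the conjecture of ref. [1] is true, and that the vector Ito system has the Painlevé property for its actual solutions. The numbers $-u_0/2=1,2,5,7,12,\dots$ are the generalized pentagonal numbers. For $m=2$ we recover the values $u_0=-2,-4,-10$ found in ref. [1], and for nondegenerate couplings each further component adds one new value.

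The criterion of ref. [1] also extends to all $m$. If the coupling in (1) is replaced by $\sum_{i,j}\kappa_{ij}q_jq_{i,x}+\sum_il_iq_{i,x}$, the system passes the test exactly when the matrix $(\kappa_{ij})$ is symmetric. Sufficiency is (C). Necessity follows from the result of ref. [1] on setting all but two of the $q_i$ equal to zero.
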